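\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\uxa}{(\underline{X},\underline{A})}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Deforming loops in polyhedral products]
   {A deformation of loops in polyhedral products associated with flag complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a simplicial complex with flagification $K^{f}$, and let $L$ be its
set of vertices. A theorem of Panov and Theriault states that the inclusions of
$\uxa^{L}$ and $\uxa^{K}$ into $\uxa^{K^{f}}$ have right homotopy inverses after
looping. We prove this for arbitrary pointed $CW$-pairs by applying one explicit
deformation of loops at each vertex in turn. The only input from homotopy theory
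is the homotopy extension property.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short, elementary proof of the theorem of Panov and
Theriault~\cite{PT} on the loop spaces of polyhedral products associated with
flag complexes.

We first fix notation. Let $K$ be a simplicial complex on the vertex set
$[m]=\{1,\ldots,m\}$, so that the empty set and all singletons are faces of~$K$.
Let $\uxa=\{(X_{i},A_{i})\}_{i=1}^{m}$ be a sequence of pointed $CW$-pairs, the
basepoint of $X_{i}$ lying in $A_{i}$. The \emph{support} of a point
$x\in\prod_{i=1}^{m}X_{i}$ is
\[\supp(x)=\{i\in[m]\mid x_{i}\notin A_{i}\},\]
and the \emph{polyhedral product} is the pointed subspace
\[\uxa^{K}=\Bigl\{x\in\prod_{i=1}^{m}X_{i}\Bigm|\supp(x)\in K\Bigr\}.\]
Since subsets of faces are faces, this is the usual union over $\sigma\in K$ of
the products $\prod_{i\in\sigma}X_{i}\times\prod_{i\notin\sigma}A_{i}$.

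A \emph{clique} of $K$ is a set of vertices, any two of which span an edge. The
complex $K$ is \emph{flag} if every clique is a face. In general, the cliques
of $K$ form the smallest flag complex containing $K$, its
\emph{flagification}~$K^{f}$. The result to be proved is the following.

\begin{theorem}[{\cite[Theorem 1.1]{PT}}]
   \label{main}
   Let $K$ be a simplicial complex on the vertex set $[m]$, let $L$ consist of
   its $m$ vertices, and let $\uxa$ be any sequence of pointed $CW$-pairs. Write
   \[\uxa^{L}\stackrel{g}{\longrightarrow}\uxa^{K}
        \stackrel{f}{\longrightarrow}\uxa^{K^{f}}\]
   for the inclusions. Then:
   \begin{itemize}
      \item[(a)] $\Omega f$ has a right homotopy inverse;
      \item[(b)] $\Omega f\circ\Omega g$ has a right homotopy inverse.
   \end{itemize}
\end{theorem}

For example, if $K$ is flag and every $A_{i}$ is a point, then $\Omega\uxa^{K}$ is
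a homotopy retract of $\Omega(X_{1}\vee\cdots\vee X_{m})$. This is classical when
$K$ is a simplex. For $X_{i}=\mathbb{C}P^{\infty}$ it was first obtained, away from
the prime $2$, by Grbi\'{c}, Panov, Theriault and Wu~\cite[Theorem~5.3]{GPTW}.

The proof in~\cite{PT} establishes a natural form of a special case of Mather's
Cube Lemma~\cite{M}, uses it to identify a homotopy fibre as a join, decomposes
both loop spaces compatibly as products of three factors, and then finds an
inverse on each factor by induction. Later work on these loop spaces also passes
through fibrations or algebraic models. Stanton~\cite{S} recovers the product
decomposition of looped moment-angle complexes in~\cite{PT} from fibrations
associated with unions along full subcomplexes, and Stanton and
Vylegzhanin~\cite{SV} use such fibrations to describe loop homology. When $K$ is
flag, the $X_{i}$ are connected and the $A_{i}$ are points, Cai~\cite{C} models the
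loop space by a graph product of simplicial groups. We know of no earlier proof
of Theorem~\ref{main} that works directly with loops.

Our proof uses no fibrations, product decompositions or models. Fix a vertex $v$
of a flag complex and a loop in the polyhedral product. Each time the $v$th
coordinate leaves $A_{v}$, rewind the coordinates adjacent to $v$, all together,
back along the loop towards the basepoint. As the $v$th coordinate returns
to~$A_{v}$, wind them forward again. The flag condition keeps this motion inside
the polyhedral product, and the new loop no longer uses any edge at $v$. This is
formula~\eqref{formula} below. Applying it at each vertex removes all the edges.

Working one vertex at a time, and using the flag condition through the fact that
links are full subcomplexes, are ideas from~\cite{PT}. Lemma~\ref{ndr} is a weak
form of the description of cofibrations by neighbourhood deformations, as in
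Str{\o}m~\cite{Str} and Steenrod~\cite{Ste}. Changing the timing of individual
coordinates to keep a path inside a polyhedral product is a device also used in
motion planning, for instance by Gonz\'{a}lez, Guti\'{e}rrez and
Yuzvinsky~\cite{GGY}. The contribution here is the deformation~\eqref{formula}.

Sections~\ref{sec:comb} and~\ref{sec:htpy} each record one elementary lemma, and
Section~\ref{sec:proof} proves Theorem~\ref{main}. Section~\ref{sec:refine}, which
is not needed for the proof, notes what else the same formula gives.

\section{Combinatorial preliminaries}
\label{sec:comb}

Let $K$ be a simplicial complex on the vertex set $[m]$ and let $v\in[m]$. Put
\[N(v)=\{i\in[m]\mid i\neq v,\ \{i,v\}\in K\},\qquad
   K[v]=\{\sigma\in K\mid v\notin\sigma\}\cup\{\{v\}\}.\]
So $N(v)$ is the set of neighbours of $v$, and $K[v]$ is the subcomplex of $K$, on
the same vertex set, in which $v$ has been made an isolated vertex. Part~(a) of
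the next lemma is a form of~\cite[Lemma~2.3]{PT}.

\begin{lemma}
   \label{flag}
   If $K$ is flag then:
   \begin{itemize}
      \item[(a)] $(\tau\cap N(v))\cup\{v\}\in K$ for every $\tau\in K$;
      \item[(b)] $K[v]$ is flag.
   \end{itemize}
\end{lemma}

\begin{proof}
The set in (a) is a clique of $K$, and hence a face. A clique of $K[v]$ is either
$\{v\}$ or a clique of $K$ not containing $v$, and in both cases it lies in $K[v]$.
\end{proof}

\section{Homotopy theoretic preliminaries}
\label{sec:htpy}

Let $I=[0,1]$. For a pointed space $Z$, the loop space $\Omega Z$ consists of the
maps $I\to Z$ sending $0$ and $1$ to the basepoint, with the compact-open topology.
The evaluation $\Omega Z\times I\to Z$ is continuous, and a function
$Y\to\Omega Z$ is continuous if its adjoint $Y\times I\to Z$ is.

We use the homotopy extension property in the following form: if $(X,A)$ is a
$CW$-pair then $(X\times\{0\})\cup(A\times I)$ is a retract of $X\times I$
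\cite[Proposition~0.16]{H}.

\begin{lemma}
   \label{ndr}
   For a $CW$-pair $(X,A)$ there are a map $u\colon X\to I$ and a homotopy
   $h_{s}\colon X\to X$, $s\in I$, with $h_{0}$ the identity, such that:
   \begin{itemize}
      \item[(a)] if $x\in A$ then $u(x)=0$ and $h_{s}(x)=x$ for all $s$;
      \item[(b)] if $h_{1}(x)\notin A$ then $u(x)=1$.
   \end{itemize}
\end{lemma}

\begin{proof}
Write the retraction as $(x,s)\mapsto(h_{s}(x),k_{s}(x))$ and put
$u(x)=1-k_{1}(x)$. It fixes $X\times\{0\}$, so $h_{0}$ is the identity, and it fixes
$A\times I$, which gives~(a). If $h_{1}(x)\notin A$ then
$(h_{1}(x),k_{1}(x))\in X\times\{0\}$, which gives~(b).
\end{proof}

\section{Deforming loops and the proof of Theorem~\ref{main}}
\label{sec:proof}

\begin{proposition}
   \label{isolate}
   Let $K$ be a flag complex on the vertex set $[m]$ and let $v\in[m]$. Then the
   inclusion $\Omega\uxa^{K[v]}\to\Omega\uxa^{K}$ has a right homotopy inverse.
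\end{proposition}

\begin{proof}
Choose $u$ and $h_{s}$ for the pair $(X_{v},A_{v})$ as in Lemma~\ref{ndr}. Given a
loop $\gamma=(\gamma_{1},\ldots,\gamma_{m})$ in $\uxa^{K}$ and $s,t\in I$, define a
point $y=H_{s}(\gamma)(t)$ of $\prod_{i=1}^{m}X_{i}$ by
\begin{equation}
   \label{formula}
   y_{i}=\begin{cases}
      h_{s}(\gamma_{v}(t)) & \text{if $i=v$},\\
      \gamma_{i}(t') & \text{if $i\in N(v)$},\\
      \gamma_{i}(t) & \text{otherwise},
   \end{cases}
   \qquad\text{where}\quad t'=\bigl(1-s\,u(\gamma_{v}(t))\bigr)\,t\in I.
\end{equation}
This depends continuously on $(\gamma,s,t)$, and $y=\gamma(t)$ when $s=0$. We claim
that $\supp(y)\in K$ for all $s$, and that $\supp(y)\in K[v]$ when $s=1$.

\smallskip\noindent
\emph{Case 1: $\gamma_{v}(t)\in A_{v}$.} By Lemma~\ref{ndr}(a), $t'=t$ and
$y=\gamma(t)$. Thus $\supp(y)$ is a face of $K$ not containing $v$, and so lies in
$K[v]$.

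\smallskip\noindent
\emph{Case 2: $\gamma_{v}(t)\notin A_{v}$.} Now $\supp(\gamma(t))$ is a face of $K$
containing $v$, so it is contained in $N(v)\cup\{v\}$. Hence
$y_{i}=\gamma_{i}(t)\in A_{i}$ for all $i\notin N(v)\cup\{v\}$, and therefore
\begin{equation}
   \label{support}
   \supp(y)\subseteq\bigl(\supp(\gamma(t'))\cap N(v)\bigr)\cup\{v\}.
\end{equation}
The right side is a face of $K$ by Lemma~\ref{flag}(a), so $\supp(y)\in K$. Let
$s=1$. If $v\notin\supp(y)$ then $\supp(y)\in K[v]$ by definition. If
$v\in\supp(y)$ then $u(\gamma_{v}(t))=1$ by Lemma~\ref{ndr}(b), so $t'=0$. The
basepoint $\gamma(0)$ has empty support, so~\eqref{support} gives
$\supp(y)=\{v\}\in K[v]$. This proves the claim.

\smallskip
Case 1 applies when $t\in\{0,1\}$, so each $H_{s}(\gamma)$ is a based loop. It also
applies when $\gamma$ is constant, so each $H_{s}$ is a pointed map. Thus $H_{s}$ is
a pointed homotopy from the identity of $\Omega\uxa^{K}$ to a map $H_{1}$ with image
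in the subspace $\Omega\uxa^{K[v]}$. As a map into that subspace, $H_{1}$ is the
required inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $K_{0}=K^{f}$ and $K_{v}=K_{v-1}[v]$ for $1\leq v\leq m$. Each $K_{v}$ is flag by
Lemma~\ref{flag}(b), and $K_{m}=L$ because all its vertices are isolated. Therefore
$\Omega f\circ\Omega g$ is the composite of the inclusions
\[\Omega\uxa^{K_{m}}\longrightarrow\Omega\uxa^{K_{m-1}}\longrightarrow\cdots
     \longrightarrow\Omega\uxa^{K_{0}}.\]
Each of these has a right homotopy inverse by Proposition~\ref{isolate}. The
composite $\rho$ of the inverses is a right homotopy inverse for
$\Omega f\circ\Omega g$, proving~(b). Then $\Omega g\circ\rho$ is a right homotopy
inverse for $\Omega f$, proving~(a).
\end{proof}

\begin{remark}
In~\cite{PT} the link of $v$ is regarded as a complex on $[m]\setminus\{v\}$, so each
non-neighbour $i$ of $v$ contributes a factor $A_{i}$ to its polyhedral product. The
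proof of~\cite[Lemma~4.4]{PT}, in the arXiv version, uses a left inverse for the
inclusion $\uxa^{\mathrm{link}_{K}(v)}\to\uxa^{K\setminus v}$ with $K$ flag. This
exists when the $A_{i}$ are points. For general pairs that step needs a further
argument: if $K$ is two disjoint points and both pairs are $(D^{2},S^{1})$, the
inclusion is $S^{1}\to D^{2}$. The issue does not arise above,
because~\eqref{formula} leaves the coordinates of non-neighbours unchanged.
\end{remark}

\section{Refinements}
\label{sec:refine}

Two hypotheses can be weakened. First, the cell structures were used only to
obtain the retraction in Lemma~\ref{ndr}. So Theorem~\ref{main} holds for all
pointed pairs in which $A_{i}\to X_{i}$ is an unbased cofibration.

Second, Proposition~\ref{isolate} needs the flag condition only at the vertex $v$,
and in that form it is sharp. Recall that a \emph{missing face} of $K$ is a minimal
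subset of $[m]$ that is not a face.

\begin{proposition}
   Let $K$ be any simplicial complex on the vertex set $[m]$ and let $v\in[m]$. The
   following are equivalent:
   \begin{itemize}
      \item[(a)] $v$ lies in no missing face with three or more elements;
      \item[(b)] $\Omega\uxa^{K[v]}\to\Omega\uxa^{K}$ has a right homotopy inverse
         for every sequence $\uxa$ of pointed $CW$-pairs.
   \end{itemize}
\end{proposition}

\begin{proof}
Assume (a) and let $\tau\in K$. A missing face inside the clique
$(\tau\cap N(v))\cup\{v\}$ would have at least three elements, and would contain $v$
since $\tau$ is a face. So there is none, and the conclusion of Lemma~\ref{flag}(a)
holds. This was the only use of the flag condition in the proof of
Proposition~\ref{isolate}, so (b) follows.

Conversely, suppose that $v$ lies in a missing face $\omega$ with $n\geq 3$ elements,
and take every pair to be $(I,\partial I)$. Projection to the coordinates in $\omega$
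gives a map $p\colon\uxa^{K}\to\partial(I^{n})\cong S^{n-1}$. It has a section, given
by setting the other coordinates equal to the basepoint, so it is surjective on
$\pi_{n-1}$. On the other hand, $p$ sends $\uxa^{K[v]}$ into the union of two opposite
facets of $I^{n}$ and the edges joining them. This union is homotopy equivalent to a
graph, so the restriction of $p$ to $\uxa^{K[v]}$ is zero on $\pi_{n-1}$. Hence
$\uxa^{K[v]}\to\uxa^{K}$ is not surjective on $\pi_{n-1}$, and (b) fails.
\end{proof}

\end{document}
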